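# The open Ramsey theorem in the Weihrauch lattice: coanalytic choice and compact encodability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer the three questions left open by Marcone and Valenti in their classification of the open Ramsey theorem. Finding a homogeneous set inside an open set is strongly Weihrauch equivalent to $\boldsymbol\Pi^1_1$ choice on Baire space, and so is parallelizable. In contrast, closed choice on Baire space does not reduce to the open Ramsey theorem. This holds even for non-uniform reductions and for analytic partitions. The separation follows from an extension of Solovay's encodability theorem: a $\sigma$-compact subset of Baire space is computably encodable if and only if it has a hyperarithmetic member.

## 1. Introduction

Let $[H]^\omega$ be the set of infinite subsets of $H\subseteq\omega$. An infinite set $H$ *lands in* $P\subseteq[\omega]^\omega$ if $[H]^\omega\subseteq P$, and *avoids* $P$ if $[H]^\omega\cap P=\emptyset$. In either case it is *homogeneous* for $P$. We consider the following problems.

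- $\Gamma\text{-}\mathsf{RT}$: given $P\in\Gamma$, find a homogeneous set. We write $\mathsf{RT}$ for $\boldsymbol\Sigma^0_1\text{-}\mathsf{RT}$.
- $\mathsf{FindHS}_\Gamma$: given $P\in\Gamma$ in which some set lands, find such a set.
- $\mathsf{wFindHS}_{\boldsymbol\Pi^0_1}$: given an open $P$ in which no set lands, find a set avoiding $P$.
- $\Gamma\text{-}\mathsf C_X$: given a nonempty $\Gamma$ subset of $X$, find a member. For closed sets we write $\mathsf C_X$.

The problem $\mathsf{UC}_X$ restricts $\mathsf C_X$ to singletons. The problem $\mathsf{TC}_X$ extends $\mathsf C_X$ by allowing any answer on the empty set, and $\mathsf{sTC}_X$ must also say whether the set is empty. We write $\widehat f$ for countable parallelization and $f*g$ for the compositional product.

### Previous results

Marcone and Valenti [MV, Figure 1] proved

$$
\begin{gathered}
\mathsf{UC}_{\omega^\omega}<_W\mathsf{wFindHS}_{\boldsymbol\Pi^0_1}\le_W\mathsf C_{\omega^\omega}<_W\mathsf{TC}_{\omega^\omega}<_W\mathsf{sTC}_{\omega^\omega},\\
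\mathsf{wFindHS}_{\boldsymbol\Pi^0_1}<_W\mathsf{RT}\le_W\mathsf C_{2^\omega}*\mathsf{RT}\le_W\mathsf{sTC}_{2^\omega}*\mathsf{RT}<_W\mathsf{FindHS}_{\boldsymbol\Sigma^0_1},\\
\mathsf{TC}_{\omega^\omega}<_W\mathsf C_{2^\omega}*\mathsf{RT},\qquad
\mathsf{sTC}_{\omega^\omega}<_W\mathsf{sTC}_{2^\omega}*\mathsf{RT}.
\end{gathered}\tag{1}
$$

They asked three questions [MV, §6].

1. Is $\mathsf{wFindHS}_{\boldsymbol\Pi^0_1}\equiv_W\mathsf C_{\omega^\omega}$?
2. Is $\mathsf C_{\omega^\omega}\le_W\mathsf{RT}$?
3. Is $\mathsf{FindHS}_{\boldsymbol\Sigma^0_1}$ parallelizable?

To my knowledge all three have remained open.

Marcone and Osso [MO] extended the study to Borel sets. They placed $\mathsf{FindHS}_{\boldsymbol\Sigma^0_{k+1}}$ above the $k$-th iterate of the hyperjump, without an upper bound. They also showed that the hyperjump does not reduce to any $\boldsymbol\Sigma^0_\alpha\text{-}\mathsf{RT}$.

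That last result uses encodability. Call $K\subseteq\omega^\omega$ *computably encodable* if every infinite set has an infinite subset computing a member of $K$. Solovay [So] proved that $\{x\}$ is computably encodable exactly when $x$ is hyperarithmetic. Monin and Patey [MP] characterized a weaker property of compact sets, $\Pi^0_1$ encodability. Their theorem implies that a computably encodable compact set has a nonempty $\Sigma^1_1$ subset. This puts no restriction on nonempty $\Sigma^1_1$ sets, which are the sets arising from computable instances of $\mathsf C_{\omega^\omega}$.

### New results

**Theorem A.** *The following problems are strongly Weihrauch equivalent:*
$$\mathsf{FindHS}_{\boldsymbol\Sigma^0_1},\quad \mathsf{FindHS}_{\boldsymbol\Sigma^1_1},\quad \mathsf{FindHS}_{\boldsymbol\Pi^1_1},\quad \boldsymbol\Pi^1_1\text{-}\mathsf C_{\omega^\omega},\quad \boldsymbol\Sigma^1_2\text{-}\mathsf C_{\omega^\omega}.$$
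*A problem is Weihrauch reducible to them if and only if it has a realizer with lightface $\Sigma^1_2$ graph. In particular, $\mathsf{FindHS}_{\boldsymbol\Sigma^0_1}$ is parallelizable, closed under compositional product, and strictly above every finite iterate of the hyperjump.*

So Question 3 has a positive answer. Moreover, all the problems $\mathsf{FindHS}_{\boldsymbol\Sigma^0_k}$ and $\mathsf{FindHS}_{\boldsymbol\Pi^0_{k+1}}$ of [MO], for $k\ge1$, have this same degree.

**Theorem B.** *Let $K\subseteq\omega^\omega$ be $\sigma$-compact and let $p\in\omega^\omega$. The following are equivalent.*

1. *Every infinite set has an infinite subset $Y$ such that $p\oplus Y$ computes a member of $K$.*
2. *$K$ has a $\Delta^1_1(p)$ member.*

No effectivity assumption is made on $K$.

Call a problem *Ramsey-type* if the solutions of each instance form a family of infinite sets that is closed under infinite subsets and meets $[H]^\omega$ for every infinite $H$. Examples are $\mathsf{wFindHS}_{\boldsymbol\Pi^0_1}$ and, by Silver's theorem, $\Gamma\text{-}\mathsf{RT}$ for any class $\Gamma$ of analytic sets.

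**Theorem C.** *Let $f:\subseteq\omega^\omega\rightrightarrows\omega^\omega$ have compact values. Then $f\le_W\widehat R$ for some Ramsey-type problem $R$ if and only if $f\le_W\mathsf{UC}_{\omega^\omega}$.*

**Theorem D.**

1. *There are a computable ill-founded tree $T$ and an infinite set $X$ such that no subset of $X$ computes a path through $T$. Hence every instance of every Ramsey-type problem has a solution computing no path through $T$.*
2. *$\boldsymbol\Sigma^1_1\text{-}\mathsf C_2\not\le_W\widehat R$ for every Ramsey-type problem $R$.*
3. *All reductions in (1) are strict. No reductions hold between the nine problems in (1) except those that follow by reflexivity and transitivity.*

So Questions 1 and 2 have negative answers.

**Theorem E.** *$\mathsf{wFindHS}_{\boldsymbol\Pi^0_1}$ is Weihrauch incomparable with every problem between $\boldsymbol\Sigma^1_1\text{-}\mathsf C_2$ and $\widehat{\boldsymbol\Sigma^1_1\text{-}\mathsf C_\omega}$.*

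In [MV, §4.3], parallelized choice for cofinite $\boldsymbol\Sigma^1_1$ subsets of $\omega$ is reduced to $\mathsf{wFindHS}_{\boldsymbol\Pi^0_1}$. Theorem E shows that this lower bound is also strict.

## 2. Conventions and standard facts

We identify subsets of $\omega$ with their increasing enumerations, and put $\max\emptyset=-1$. The symbols $\sqsubseteq$ and $\sqsubset$ denote prefix and proper prefix.

Problems act on names. Thus $f\le_W g$ means that there are computable $\Phi,\Psi$ such that, for $p\in\operatorname{dom}f$, we have $\Phi(p)\in\operatorname{dom}g$ and $\Psi(p,q)\in f(p)$ for all $q\in g(\Phi(p))$. The reduction is strong, written $\le_{sW}$, if $\Psi$ does not use $p$. A *realizer* of $f$ is a partial function $F$ with $F(p)\in f(p)$ for all $p\in\operatorname{dom}f$. Its domain may be larger than $\operatorname{dom}f$.

Open sets are named by enumerations of basic open sets. A tree $T$ on $\omega\times\omega$ names the analytic set $\{x:\exists y\,(x,y)\in[T]\}$, and names its complement as a coanalytic set. A $\boldsymbol\Sigma^1_2$ set is named as the projection of a coanalytic set. For a lightface relation in any of these classes, a name of its section at $p$ is uniformly computable from $p$.

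We use the usual closure properties of these pointclasses and the following facts. For (F1)–(F3) see [Sa, Mo], and for (F5) see [Ke].

**(F1)** *Gandy's basis theorem.* Every nonempty $\Sigma^1_1(q)$ set has a member $h$ with $\omega_1^{q\oplus h}=\omega_1^q$.

**(F2)** A $q$-computable well-founded tree has rank below $\omega_1^q$. The order types in a $\Sigma^1_1(q)$ set of well-orders are bounded below $\omega_1^q$. The member of a $\Sigma^1_1(q)$ singleton is $\Delta^1_1(q)$.

**(F3)** The classes $\Pi^1_1$ and $\Sigma^1_2$ have the uniformization property. There are disjoint $\Pi^1_1$ subsets of $\omega$ with no $\Delta^1_1$ separator.

**(F4)** *Harrison* [Ha]. Uniformly in $p$, there is a $p$-computable linear order $L^p$ on $\omega$ whose well-founded initial part has type $\omega_1^p$. One takes the Kleene–Brouwer order of a uniformly $p$-computable ill-founded tree with no $\Delta^1_1(p)$ path.

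**(F5)** Let $\mathcal A$ be the $\sigma$-algebra generated by the analytic sets. Every analytic relation has an $\mathcal A$-measurable uniformizing function (Jankov–von Neumann). Every $E\subseteq[\omega]^\omega$ in $\mathcal A$ is completely Ramsey (Silver, Ellentuck). That is, for finite $t$ and infinite $H$ above $\max t$, there is $H'\in[H]^\omega$ such that the truth of $t\cup Z\in E$ is independent of $Z\in[H']^\omega$.

**(F6)** Choice for $\boldsymbol\Sigma^1_1$ singletons in $\omega^\omega$ is Weihrauch equivalent to $\mathsf{UC}_{\omega^\omega}$ [KMP, Theorem 3.11]. So is $\boldsymbol\Delta^0_1\text{-}\mathsf{RT}$ [MV, §4.2].

We also need the usual fusion argument.

**Lemma 2.1.** *Let $\mathcal H\subseteq[\omega]^\omega$ be closed under removing finitely many elements. For $m\in\omega$ and finite $t$, let $\mathcal D_{m,t}\subseteq[\omega]^\omega$ be closed under infinite subsets. Suppose that, for all $m$ and $t$, every member of $\mathcal H$ has a subset in $\mathcal H\cap\mathcal D_{m,t}$.*

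*Then every $H_0\in\mathcal H$ has a subset $\{h_0<h_1<\cdots\}$ such that*
$$\{h_m,h_{m+1},\dots\}\in\mathcal D_{m,t}\quad\text{for all $m$ and all }t\subseteq\{h_0,\dots,h_{m-1}\}.$$

*Proof.* Suppose $H_m\in\mathcal H$ and $h_0,\dots,h_{m-1}$ are given. Remove from $H_m$ the numbers not exceeding $\max\{h_0,\dots,h_{m-1}\}$. Then shrink the result $2^m$ times within $\mathcal H$, obtaining $H_{m+1}\in\mathcal H$ that lies in $\mathcal D_{m,t}$ for every $t\subseteq\{h_0,\dots,h_{m-1}\}$. Put $h_m=\min H_{m+1}$. In the end $\{h_m,h_{m+1},\dots\}\subseteq H_{m+1}$ for each $m$. ∎

## 3. The degree of landing in an open set

The first lemma merges two codings used separately in [MV]: coding a sequence by its prefixes, and Solovay's coding of well-foundedness by domination. A related fact in descriptive set theory is the $\boldsymbol\Pi^1_2$-completeness of tallness for $F_\sigma$ ideals; see [GH], where it is traced to Becker, Kahane and Louveau.

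**Lemma 3.1.** $\boldsymbol\Pi^1_1\text{-}\mathsf C_{\omega^\omega}\le_{sW}\mathsf{FindHS}_{\boldsymbol\Sigma^0_1}$.

*Proof.* Fix a computable bijection $n\mapsto\rho_n$ from $\omega$ onto $\omega^{<\omega}$ such that $\rho_m\sqsubset\rho_n$ implies $m<n$. Suppose $A=\{x:\forall y\,(x,y)\notin[T]\}$ is nonempty. Put $H\in P$ if there is $k\ge1$ such that

- (i) $\rho_{H(0)}\sqsubset\rho_{H(1)}\sqsubset\dots\sqsubset\rho_{H(k)}$, and
- (ii) no $\tau\in\omega^k$ with $\tau(j)\le H(j)$ for all $j<k$ satisfies $(\rho_{H(k)}{\restriction}k,\tau)\in T$.

Condition (i) ensures $|\rho_{H(k)}|\ge k$. Both conditions are decidable from $T$ and $H{\restriction}(k+1)$. So $P$ is open, with a name computable from $T$.

Let $x\in A$, and let $H$ be an infinite subset of $D_x=\{n:\rho_n\sqsubset x\}$. Then (i) holds for every $k$. The tree
$$\{\tau:(x{\restriction}|\tau|,\tau)\in T\text{ and }\tau(j)\le H(j)\text{ for all }j<|\tau|\}$$
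is finitely branching and has no path. It is therefore finite, so (ii) holds for large $k$. Hence $D_x$ lands in $P$, and $P$ is a valid instance.

Now let $H$ be any set landing in $P$. Every tail of $H$ is in $P$, so $\rho_{H(j)}\sqsubset\rho_{H(j+1)}$ for all $j$. Thus $H$ uniformly computes $x=\bigcup_j\rho_{H(j)}$.

Suppose $(x,y)\in[T]$. Choose $H'\in[H]^\omega$ with $H'(j)\ge y(j)$ for all $j$. For every $k$, the string $y{\restriction}k$ refutes (ii) for $H'$. So $H'\notin P$, a contradiction. Therefore $x\in A$. ∎

**Lemma 3.2.** *Both $\mathsf{FindHS}_{\boldsymbol\Pi^1_1}$ and $\mathsf{FindHS}_{\boldsymbol\Sigma^1_1}$ strongly reduce to $\boldsymbol\Sigma^1_2\text{-}\mathsf C_{\omega^\omega}$.*

*Proof.* If $A$ is coanalytic, then so is $\{H:[H]^\omega\subseteq A\}$, uniformly. This gives the first reduction.

Now let $A=\{Y\in[\omega]^\omega:\exists y\,(Y,y)\in[T]\}$, and suppose $H_0$ lands in $A$. Let $C$ be the set of infinite $H$ for which there is a continuous $u:[H]^\omega\to\omega^\omega$ with $(Y,u(Y))\in[T]$ for all $Y\in[H]^\omega$.

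Such a $u$ is coded by a monotone map $\varphi$ from finite subsets of $H$ to strings. The requirement on $\varphi$ is that, for every $Y\in[H]^\omega$, the sequence $y=\bigcup_n\varphi(Y{\restriction}n)$ is infinite and $(Y,y)\in[T]$. This is $\Pi^1_1$ in $(T,H,\varphi)$. So $C$ is $\Sigma^1_2(T)$, uniformly in $T$. Every member of $C$ lands in $A$, so it remains to show that $C\ne\emptyset$.

By (F5), choose an $\mathcal A$-measurable $u:A\to\omega^\omega$ with $(Y,u(Y))\in[T]$ for all $Y\in A$. Put
$$E_{\langle i,j\rangle}=\{Y\in A:u(Y)(i)=j\}.$$
Let $\mathcal D_{m,t}$ consist of those $H$ for which the truth of $t\cup Z\in E_m$ is the same for all $Z\in[H]^\omega$ above $\max t$. By (F5), Lemma 2.1 applies with $\mathcal H=[H_0]^\omega$. It gives a set $H=\{h_0<h_1<\cdots\}$.

For $Y\in[H]^\omega$, membership in $E_m$ depends only on $Y\cap\{h_0,\dots,h_{m-1}\}$. Hence $u$ is continuous on $[H]^\omega$, and $H\in C$. ∎

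**Proof of Theorem A.** Projection gives $\boldsymbol\Sigma^1_2\text{-}\mathsf C_{\omega^\omega}\le_{sW}\boldsymbol\Pi^1_1\text{-}\mathsf C_{\omega^\omega}$. Open sets are uniformly analytic and coanalytic. Together with Lemmas 3.1 and 3.2, this proves the equivalences.

Suppose $f$ has a realizer $F$ with $\Sigma^1_2$ graph. From $p\in\operatorname{dom}f$ we compute a $\boldsymbol\Sigma^1_2$ name of $\{F(p)\}$. So $f\le_W\boldsymbol\Sigma^1_2\text{-}\mathsf C_{\omega^\omega}$.

Conversely, suppose $\Phi,\Psi$ witness such a reduction. Consider the relation
$$\{(p,z):\Phi(p)\text{ is defined and names a set containing some }x\text{ with }\Psi(p,x)=z\}.$$
It is $\Sigma^1_2$. For $p\in\operatorname{dom}f$, its section is a nonempty subset of $f(p)$. Uniformizing it by (F3) gives the required realizer.

Partial functions with $\Sigma^1_2$ graph are closed under composition. They are closed under parallelization because $\Sigma^1_2$ is closed under number quantifiers. This gives both closure properties.

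Finally, the graph of the hyperjump $\mathsf{HJ}$ is the intersection of a $\Pi^1_1$ set and a $\Sigma^1_1$ set. So every iterate $\mathsf{HJ}^k$ reduces to $\mathsf{FindHS}_{\boldsymbol\Sigma^0_1}$. These reductions are strict because $\mathsf{HJ}^{k+1}(\emptyset)\not\le_T\mathsf{HJ}^k(\emptyset)$. ∎

## 4. A dichotomy for compact sets

Enumerate the Turing functionals as follows. For $p\in\omega^\omega$, $e\in\omega$ and finite $s\subseteq\omega$, the string $\Psi^p_e(s)\in\omega^{<\omega}$ is uniformly computable from $(p,e,s)$. It is monotone under end-extension of $s$. For infinite $Y$, put
$$\Psi^p_e(Y)=\bigcup_n\Psi^p_e(Y{\restriction}n)\in\omega^{\le\omega}.$$
Every partial computable map $(p,Y)\mapsto x\in\omega^\omega$ agrees on its domain with one of these.

**Proposition 4.1.** *There is a $\Pi^1_1$ relation $\Lambda(p,e,\sigma)$, and for each $p$ there is a nonempty family $\mathcal H^p\subseteq[\omega]^\omega$ closed under removing finitely many elements, such that the following hold for all $p$ and $e$.*

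- *(a) The strings $\sigma$ with $\Lambda(p,e,\sigma)$ are pairwise compatible.*
- *(b) Let $G$ be a finite set of strings, none of which satisfies $\Lambda(p,e,\cdot)$. Then every $H\in\mathcal H^p$ has a subset $H'\in\mathcal H^p$ such that, for all $Y\in[H']^\omega$, the sequence $\Psi^p_e(Y)$ extends no member of $G$.*

The construction adapts the ultrafilter proof of the open Ramsey theorem, in the effective forms due to Mansfield [Ma] and Avigad [Av]. We run it for all functionals at once and continue it into the ill-founded part of a Harrison order.

*Proof.* **Step 1: a cohesive set operator.** Let $I$ be the set of triples $i=(e,\sigma,s)$, where $\sigma\in\omega^{<\omega}$ and $s\subseteq\omega$ is finite. Identify $I$ computably with $\omega$. For $k>\max s$, write $i\cdot k=(e,\sigma,s\cup\{k\})$. For $V\subseteq I$, put
$$V[i]=\{k>\max s:i\cdot k\in V\}.$$

Call a sequence $F=(F_n)_{n\in\omega}$ of subsets of $\omega$ *centered* if all its finite intersections are infinite. Given a centered $F$ and $V\subseteq I$, define sets $E_i$ recursively. Put $E_i=V[i]$ if
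$$V[i]\cap\bigcap_{j<i}E_j\cap\bigcap_{j\le n}F_j$$
is infinite for every $n$. Otherwise put $E_i=\omega\setminus V[i]$. By induction, all finite intersections of the sets $E_i$ and $F_n$ are infinite.

Let $c_n$ be the least element of $\bigcap_{j\le n}(E_j\cap F_j)$ above $c_0,\dots,c_{n-1}$. Put $C(F,V)=\{c_n:n\in\omega\}$. Write $\subseteq^*$ for inclusion modulo finite sets. Then:

- $C(F,V)\subseteq^*F_n$ for every $n$;
- if $C(F,V)\cap V[i]$ is infinite, then $C(F,V)\subseteq^*V[i]$.

The set $C(F,V)$ is uniformly computable from $(F\oplus V)''$. So the relation "$F$ is centered and $X=C(F,V)$" is arithmetical.

**Step 2: hierarchies.** Fix $p$, let $L=L^p$ be as in (F4), and put
$$B=\{(e,\sigma,s):\sigma\sqsubseteq\Psi^p_e(s)\}.$$
Given a family $(X_b,W_b)_{b\le_La}$ with $X_b\subseteq\omega$ and $W_b\subseteq I$, set
$$V_b=B\cup\bigcup_{c<_Lb}W_c,\qquad
F^b_c=\begin{cases}X_c&\text{if }c<_Lb,\\ \omega&\text{otherwise.}\end{cases}$$
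The family is a *$p$-hierarchy up to $a$* if, for each $b\le_La$, the sequence $F^b$ is centered and
$$X_b=C(F^b,V_b),\qquad W_b=V_b\cup\{i:X_b\cap V_b[i]\text{ is infinite}\}.\tag{2}$$
This is an arithmetical property of $p$, $a$ and the family.

Let $\mathrm{wf}(p)$ be the well-founded part of $L$. For $a\in\mathrm{wf}(p)$, transfinite recursion gives a unique hierarchy up to $a$. Centeredness holds at each stage because the earlier $X_c$ form a $\subseteq^*$-decreasing chain of infinite sets. These hierarchies cohere. Indexing them by order type, we obtain $X_\alpha,V_\alpha,W_\alpha$ for all $\alpha<\omega_1^p$.

Put $W=\bigcup_{\alpha<\omega_1^p}W_\alpha$, and define
$$\Lambda(p,e,\sigma)\iff(e,\sigma,\emptyset)\in W.$$
Equivalently, there is a number $a\in\mathrm{wf}(p)$ such that every $p$-hierarchy up to $a$ has $(e,\sigma,\emptyset)\in W_a$. The relation "$a\in\mathrm{wf}(p)$" is $\Pi^1_1$, so $\Lambda$ is $\Pi^1_1$.

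**Step 3: the family $\mathcal H^p$.** The set of $a$ for which a $p$-hierarchy up to $a$ exists is $\Sigma^1_1(p)$ and contains $\mathrm{wf}(p)$. By (F2) and (F4), the set $\mathrm{wf}(p)$ is not $\Sigma^1_1(p)$. So there is a hierarchy up to some $a^*\notin\mathrm{wf}(p)$.

By (F1), choose such a hierarchy $h$ with $\omega_1^{p\oplus h}=\omega_1^p$. Let $X^*$ be its set at level $a^*$. By uniqueness, $h$ agrees on $\mathrm{wf}(p)$ with the hierarchies of Step 2. Hence
$$X^*\subseteq^*X_\alpha\quad\text{for all }\alpha<\omega_1^p.\tag{3}$$
Define
$$\mathcal H^p=\{H\in[X^*]^\omega:\omega_1^{p\oplus H}=\omega_1^p\}.$$
This family contains $X^*$ and is closed under removing finitely many elements.

**Step 4: proof of (a).** Give each $i\in B$ level $-1$. Give each $i\in W\setminus B$ the least level $\alpha$ with $i\in W_\alpha$.

If $i$ has level $-1$, then so does every $i\cdot k$, by monotonicity. If $i$ has level $\alpha\ge0$, then $i\notin V_\alpha$. By (2), the set $X_\alpha\cap V_\alpha[i]$ is infinite, so $X_\alpha\subseteq^*V_\alpha[i]$ by Step 1. By (3), for all but finitely many $k\in X^*$, the triple $i\cdot k$ lies in $W$ and has level below $\alpha$.

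Suppose $(e,\sigma,\emptyset)$ and $(e,\tau,\emptyset)$ are in $W$. Starting from $s=\emptyset$, repeatedly append to $s$ a sufficiently large element of $X^*$. Both $(e,\sigma,s)$ and $(e,\tau,s)$ stay in $W$, and each level other than $-1$ decreases. After finitely many steps both triples are in $B$. Then $\sigma$ and $\tau$ are both prefixes of $\Psi^p_e(s)$, so they are compatible.

**Step 5: proof of (b).** Let $H\in\mathcal H^p$, and put
$$S=\{s\subseteq H\text{ finite}:(e,\sigma,t)\notin B\text{ for all }t\subseteq s\text{ and }\sigma\in G\}.$$
Under end-extension, $S$ is a $(p\oplus H)$-computable tree. It contains $\emptyset$, by the assumption on $G$ and because $B\subseteq W$. We show that $S$ is ill-founded.

Suppose not, and let $r$ be its rank function. By (F2), all values of $r$ are below $\omega_1^{p\oplus H}=\omega_1^p$. We prove by induction on $r(s)$ that
$$\text{for each }s\in S\text{ there are }t\subseteq s\text{ and }\sigma\in G\text{ with }(e,\sigma,t)\in W_{r(s)}.\tag{4}$$

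Let $\alpha=r(s)$. For each $k\in H$ above $\max s$, there are $t_k\subseteq s\cup\{k\}$ and $\sigma_k\in G$ with
$$(e,\sigma_k,t_k)\in V_\alpha.$$
Indeed, if $s\cup\{k\}\notin S$, this follows from the definition of $S$ and from $B\subseteq V_\alpha$. Otherwise it follows from the induction hypothesis, since $r(s\cup\{k\})<\alpha$.

If some $t_k$ is contained in $s$, then (4) holds because $V_\alpha\subseteq W_\alpha$. Otherwise each $t_k$ has the form $u_k\cup\{k\}$ with $u_k\subseteq s$. Since $s$ and $G$ are finite, one pair $(\sigma,u)$ equals $(\sigma_k,u_k)$ for infinitely many $k$. So $V_\alpha[(e,\sigma,u)]$ has infinite intersection with $H$, and hence with $X_\alpha$ by (3). By (2), $(e,\sigma,u)\in W_\alpha$. This proves (4).

For $s=\emptyset$, statement (4) gives $\Lambda(p,e,\sigma)$ for some $\sigma\in G$, contrary to assumption. So $S$ is ill-founded.

By (F1) relative to $p\oplus H$, the tree $S$ has a path $H'$ with $\omega_1^{p\oplus H\oplus H'}=\omega_1^p$. Then $H'\subseteq H$ and $H'\in\mathcal H^p$. For no finite $t\subseteq H'$ does $\Psi^p_e(t)$ extend a member of $G$. Applying this to the initial segments of any $Y\in[H']^\omega$ proves (b). ∎

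By (a), we may define
$$\lambda^p_e=\bigcup\{\sigma:\Lambda(p,e,\sigma)\}\in\omega^{\le\omega}.$$
If $\lambda^p_e$ is infinite, it is the unique $x\in\omega^\omega$ satisfying
$$\forall\sigma\,\bigl(\Lambda(p,e,\sigma)\to\sigma\sqsubset x\bigr).\tag{5}$$
This condition is $\Sigma^1_1$ in $(p,e,x)$. In particular, an infinite $\lambda^p_e$ is $\Delta^1_1(p)$.

**Corollary 4.2.** *Let $K\subseteq\omega^\omega$ be compact and suppose $\lambda^p_e\notin K$. Then every $H\in\mathcal H^p$ has a subset $H'\in\mathcal H^p$ such that $\Psi^p_e(Y)\notin K$ for all $Y\in[H']^\omega$.*

*Proof.* By compactness, each set $G_n=\{x{\restriction}n:x\in K\}$ is finite. Suppose every $G_n$ contained a string $\sigma$ with $\Lambda(p,e,\sigma)$. Then $\lambda^p_e$ would be infinite and would lie in the closed set $K$. So some $G_n$ contains no such string. Apply Proposition 4.1(b) to it. ∎

## 5. Encodability and the separations

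**Proof of Theorem B.** The implication from 2 to 1 is the easy half of Solovay's theorem [So], relativized. For $x\in\Delta^1_1(p)$ there is a function $g$ such that $x\le_Tp\oplus g'$ whenever $g'\ge g$ pointwise. Every infinite set has a subset whose enumeration majorizes $g$.

For the converse we use fusion, as in [MP]. Let $K=\bigcup_jK_j$ with each $K_j$ compact, and suppose $K$ has no $\Delta^1_1(p)$ member. Then $\lambda^p_{e'}\notin K_j$ for all $e'$ and $j$. For $m=\langle e,j\rangle$ and finite $t$, put
$$\mathcal D_{m,t}=\{H\in[\omega]^\omega:\Psi^p_e(t\cup Z)\notin K_j\text{ for all }Z\in[H]^\omega\}.$$
The functional $Z\mapsto\Psi^p_e(t\cup Z)$ has some index $e'$. By Corollary 4.2, every member of $\mathcal H^p$ therefore has a subset in $\mathcal H^p\cap\mathcal D_{m,t}$. Let $X=\{h_0<h_1<\cdots\}$ be given by Lemma 2.1.

Take $Y\in[X]^\omega$ and $m=\langle e,j\rangle$. Write $Y=t\cup Z$ with $t\subseteq\{h_0,\dots,h_{m-1}\}$ and $Z\subseteq\{h_m,h_{m+1},\dots\}$. Then $\Psi^p_e(Y)\notin K_j$. Since $e$ and $j$ were arbitrary, $p\oplus Y$ computes no member of $K$. ∎

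The hypothesis "$\sigma$-compact" cannot be replaced by "closed". Solovay [So] constructed a computable instance of $\mathsf{wFindHS}_{\boldsymbol\Pi^0_1}$ with no hyperarithmetic solution. Its solutions form a closed, computably encodable set.

**Proof of Theorem C.** If $f\le_W\mathsf{UC}_{\omega^\omega}$, take $R=\boldsymbol\Delta^0_1\text{-}\mathsf{RT}$ and use (F6).

Conversely, let $\Phi,\Psi$ witness $f\le_W\widehat R$. Write $Y_{\ge n}$ for $Y$ without its first $n$ elements. Let $e$ be an index of the functional
$$(p,Y)\mapsto\Psi\bigl(p,\langle Y_{\ge n}\rangle_{n\in\omega}\bigr).$$

Fix $p\in\operatorname{dom}f$, and write $\Phi(p)=\langle q_n\rangle_{n\in\omega}$. Given any infinite $H$, choose $H\supseteq H_0\supseteq H_1\supseteq\cdots$ with $H_n\in R(q_n)$. Then choose $Y=\{y_0<y_1<\cdots\}$ with $y_n\in H_n$. We have $Y_{\ge n}\in R(q_n)$ for all $n$, so $\Psi^p_e(Y)\in f(p)$.

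Thus every infinite set has an infinite subset $Y$ with $\Psi^p_e(Y)\in f(p)$. Since $f(p)$ is compact and $\mathcal H^p\neq\emptyset$, Corollary 4.2 forces $\lambda^p_e\in f(p)$.

By (5), a $\boldsymbol\Sigma^1_1$ name of $\{\lambda^p_e\}$ is uniformly computable from $p$. Now (F6) gives $f\le_W\mathsf{UC}_{\omega^\omega}$. ∎

**Proof of Theorem D.** By (F3), fix disjoint $\Pi^1_1$ sets $A_0,A_1\subseteq\omega$ with no $\Delta^1_1$ separator. Put
$$C_n=\{j<2:n\notin A_{1-j}\},\qquad K=\prod_nC_n\subseteq2^\omega.$$
The sets $C_n$ are nonempty and uniformly $\Sigma^1_1$. So $K$ is nonempty, compact and $\Sigma^1_1$. Its members separate $A_0$ from $A_1$, so none is hyperarithmetic.

*Part 1.* Write $K$ as the projection of $[T]$ for a computable tree $T$. Then $T$ is ill-founded, and every path through it computes a member of $K$. Theorem B gives an infinite $X$ none of whose infinite subsets computes such a path. Finite subsets do not compute one either, since $K$ has no computable member. Every instance of a Ramsey-type problem has a solution inside $X$.

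*Part 2.* Name the outputs $0$ and $1$ by constant sequences, so that $\boldsymbol\Sigma^1_1\text{-}\mathsf C_2$ has compact values. If it reduced to $\widehat R$, it would reduce to $\mathsf{UC}_{\omega^\omega}$ by Theorem C.

Apply that reduction to uniformly computable names of the sets $C_n$. The product of the resulting closed singletons is a $\Pi^0_1$ singleton. Its member is hyperarithmetic and computes a member of $K$, a contradiction.

*Part 3.* We use three non-reductions:
$$\mathsf C_{\omega^\omega}\not\le_W\mathsf{RT},\qquad
\mathsf{sTC}_{\omega^\omega}\not\le_W\mathsf C_{2^\omega}*\mathsf{RT},\qquad
\mathsf{RT}\not\le_W\mathsf{sTC}_{\omega^\omega}.\tag{6}$$
The first follows from Part 1. The third is proved in [MV, §4.4].

For the second, let $\mathsf{WF}$ be the two-valued function deciding whether a tree is well-founded. Clearly
$$\boldsymbol\Sigma^1_1\text{-}\mathsf C_2\le_W\mathsf{WF}\le_W\mathsf{sTC}_{\omega^\omega}.$$
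The choice elimination theorem [BGP, Theorem 7.25] states that a single-valued function into a computable metric space that reduces to $\mathsf C_{2^\omega}*g$ also reduces to $g$. So if the second non-reduction failed, we would have $\mathsf{WF}\le_W\mathsf{RT}$. This contradicts Part 2.

Combined with (1), the first non-reduction in (6) gives
$$\mathsf{wFindHS}_{\boldsymbol\Pi^0_1}<_W\mathsf C_{\omega^\omega}\quad\text{and}\quad\mathsf{RT}<_W\mathsf C_{2^\omega}*\mathsf{RT}.$$
The second gives $\mathsf C_{2^\omega}*\mathsf{RT}<_W\mathsf{sTC}_{2^\omega}*\mathsf{RT}$. So every reduction in (1) is strict.

Exactly four pairs are not ordered by the transitive closure of (1). Three consist of $\mathsf{RT}$ and one of $\mathsf C_{\omega^\omega}$, $\mathsf{TC}_{\omega^\omega}$, $\mathsf{sTC}_{\omega^\omega}$. The fourth consists of $\mathsf C_{2^\omega}*\mathsf{RT}$ and $\mathsf{sTC}_{\omega^\omega}$. By (1) and (6), each of these pairs is incomparable. ∎

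## 6. Comparison with countable analytic choice

Anglès d'Auriac and Kihara [AK] proved $\mathsf C_{\omega^\omega}\not\le_W\widehat{\boldsymbol\Sigma^1_1\text{-}\mathsf C_\omega}$. Theorem E strengthens this. We use their idea of exploiting the product structure of the solution sets.

**Proof of Theorem E.** By Theorem D(2), it suffices to show
$$\mathsf{wFindHS}_{\boldsymbol\Pi^0_1}\not\le_W\widehat{\boldsymbol\Sigma^1_1\text{-}\mathsf C_\omega}.$$
Suppose $\Phi,\Psi$ witness such a reduction.

Let $(U_i)$ be the standard enumeration of the $\Pi^1_1$ subsets of $\omega$. Fix uniformly computable trees $T_{i,v}$ such that $v\in U_i$ exactly when $T_{i,v}$ is well-founded. Put $H\in P_i$ if, for some $k$, no $\tau\in T_{i,H(0)}$ of length $k$ satisfies $\tau(j)\le H(j+1)$ for all $j<k$.

The sets $P_i$ are open and have uniformly computable names $p_i$. By König's lemma,
$$H\notin P_i\iff(H(1),H(2),\dots)\text{ majorizes a path through }T_{i,H(0)}.\tag{7}$$

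Put $g\in Z_i$ if $\Phi(p_i)$ is defined, names a sequence $(A_n)$ of $\boldsymbol\Sigma^1_1$ subsets of $\omega$, and $g(n)\in A_n$ for all $n$. This relation is $\Sigma^1_1$ in $(i,g)$.

Let $g^\sigma$ be $g$ with its first $|\sigma|$ values overwritten by $\sigma$. Define $Q(i,v)$ by
$$\exists\sigma\,\forall g\,\bigl[g\in Z_i\to\Psi(p_i,g^\sigma)\text{ is defined and is some }H\in[\omega]^\omega\setminus P_i\text{ with }H(0)=v\bigr].$$
The conclusion of the implication is arithmetical, so $Q$ is $\Pi^1_1$. By (F3), let $Q'\subseteq Q$ be a $\Pi^1_1$ uniformization. By the recursion theorem, fix $i$ with
$$U_i=\{v:Q'(i,v)\}.$$

The set $U_i$ has at most one element. So every infinite set contains some $v$ with $T_{i,v}$ ill-founded. By (7), it then has an infinite subset outside $P_i$. Thus $p_i$ is a valid instance of $\mathsf{wFindHS}_{\boldsymbol\Pi^0_1}$, and $Z_i$ is a nonempty product $\prod_nA_n$.

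Choose $g_0\in Z_i$. Let $\sigma\sqsubset g_0$ be long enough to determine the first value $v$ of $\Psi(p_i,g_0)$. For every $g\in Z_i$ we have $g^\sigma\in Z_i$, so $\Psi(p_i,g^\sigma)$ avoids $P_i$ and begins with $v$. Hence $Q(i,v)$ holds.

It follows that $U_i=\{w\}$ for some $w$ with $Q(i,w)$. Since $Z_i\ne\emptyset$, the statement $Q(i,w)$ yields some $H\notin P_i$ with $H(0)=w$. By (7), the tree $T_{i,w}$ is ill-founded. This contradicts $w\in U_i$. ∎
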